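\documentclass[12pt,a4paper]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\KS}{\mathrm{KS}}
\newcommand{\CvM}{\mathrm{CvM}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{\textbf{Adversarial Selection by Rounding}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two opposed parties must select $k$ items to represent a ranked population. Cohen, Klement, Neeman, and Solan showed that their Quantile mechanism selects the uniquely best sample, up to ties, under the Kolmogorov-Smirnov, $L_1$, and Cram\'er-von Mises statistics. This paper gives a short proof. The selected sample's distribution function is that of the population, rounded to the nearest multiple of $1/k$. It is therefore best at every point, which settles the three statistics at once. A pigeonhole count shows that every Nash equilibrium, pure or mixed, produces this distribution function.
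\end{abstract}

\bigskip
\textsc{keywords}: Quantile mechanism, rounding, cut-and-choose, Nash implementation.

\section{Introduction}

Courts often need a few jurors, or a few test cases, to stand in for a much larger pool. The litigants may know how the members of the pool are ranked when the court does not, but they want to pull the sample in opposite directions.

\citet{CKNS}, henceforth CKNS, address this problem with the \emph{Quantile mechanism}, in which one party forms $k$ blocks of prescribed sizes and its opponent takes an item from each. Their main theorem states that every equilibrium outcome is strictly closer to the population than any sample not equivalent to it. Closeness is measured by any of three distances between cumulative distribution functions (CDFs): Kolmogorov-Smirnov (KS), $L_1$, and Cram\'er-von Mises (CvM).

Their proof takes the distances one at a time. For KS, it finds the first item at which a competing sample departs from the equilibrium sample and considers two cases. For $L_1$, it improves the competing sample through a sequence of exchanges. This requires a lexicographic measure of progress, two kinds of exchange, and a case analysis of the signs of the affected summands. For CvM, it checks the exchanges again.

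This paper replaces all three arguments with one observation. Let the population have $n=(2m+1)k$ items, and measure the gap between the population and sample CDFs in units of $1/n$. For the equilibrium sample, the gap always lies between $-m$ and $m$. Changing the sample changes each gap by a multiple of $2m+1$. So \emph{any gap that changes at all becomes larger than $m$ in absolute value}. The strategic half of the theorem then takes one count and one deviation for each player. The proof uses no induction and no outside result. It covers ties, mixed strategies, payoffs that are not zero-sum, and either assignment of roles.

Section~\ref{sec:application} illustrates the idea and Section~\ref{sec:literature} credits earlier work. Section~\ref{sec:model} recalls the model, Section~\ref{sec:main} states the theorem, and Section~\ref{sec:extensions} records two by-products of the argument. Section~\ref{sec:conclusion} concludes. The Appendix contains the complete proof.

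\section{Application to Jury Selection}\label{sec:application}

Suppose that 12 jurors are to be seated from a pool of 60, ranked by sympathy for the plaintiff. The Quantile mechanism seats those in positions $3,8,13,\dots,58$. The 22 least sympathetic candidates have a proportional claim to $4.4$ seats, and they receive 4. The 23 least sympathetic have a claim to $4.6$ seats, and they receive 5. Wherever the line is drawn, the group below it receives its claim rounded to the nearest integer. Seats are indivisible, so no jury does better at any line, and it does not matter whether the errors are then maximized, averaged, or squared and averaged.

\section{Related Literature}\label{sec:literature}

The model, the mechanism, and the theorem are due to CKNS, whose proof is the only earlier one I know. For $k=1$ the mechanism is the shortlisting procedure of \citet{dCEK}. Several ingredients used below also appear in CKNS and are proved again here. The bound $m/n$ on the gap is the first step of their KS argument. The equilibrium strategies are those of their Example~5, where they are justified by swapping items between blocks. A count of the blocks that meet a set of low items appears in the proof of their Theorem~3, on non-antagonistic players.

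Midpoint quantiles are well known to give good discrete approximations. \citet{Kennan} shows that they are optimal for a continuous distribution under $L^p$ distances between CDFs, and \citet{XuBerger} obtain them as best equal-weight approximations in the $L^1$-Kantorovich distance. Rounding is not a new idea either. \citet[proof of Theorem~2(ii)]{Weiss} rounds the cumulative weights of a discrete measure in order to minimize the star-discrepancy, a KS-type distance. The contribution here is to observe that the Quantile mechanism performs exactly this rounding, so that all three optimality claims, with their strict inequalities, follow from a comparison at a single point.

In work independent of CKNS, \citet{Takatsuji} studies procedures that interleave strikes and affirmative choices. He characterizes those in which each litigant can secure, for any group, its proportional share of seats rounded down. His criterion also counts seats group by group, but it concerns guarantees in a different class of procedures.

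\section{Model}\label{sec:model}

Fix a population $x=(x_1,\dots,x_n)$ and a complete and transitive ranking $\succsim$ of its items. Ties are allowed. A \emph{sample} $z=(z_1,\dots,z_k)$ consists of the items at $k$ distinct indices. The population and sample CDFs are
\[
F_x(x_i)=\frac1n\,\#\{j : x_j\precsim x_i\},
\qquad
F_z(x_i)=\frac1k\,\#\{j : z_j\precsim x_i\}.
\]
Inequalities between CDFs are meant at every $x_i$. Samples $z$ and $z'$ are \emph{equivalent} if $F_z=F_{z'}$, that is, if they differ only by exchanges of tied items.

Two players know the ranking. Player~I wants a high sample and Player~II a low one.

\begin{definition}[Utility functions]\label{def:utility}
The players' utilities are real functions $u_I$ and $u_{II}$ on samples such that $F_z\le F_{z'}$ implies
\[
u_I(z)\ge u_I(z') \qquad\text{and}\qquad u_{II}(z)\le u_{II}(z'),
\]
with strict inequalities unless $z$ and $z'$ are equivalent.
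\end{definition}

Nothing else is assumed about the utilities. In particular, they need not sum to zero.

\begin{definition}[Mechanism and equilibrium]
A \emph{mechanism} gives each player a finite set of messages and maps each pair of messages to a lottery over samples. An \emph{equilibrium} is a pair of independent, possibly random, choices of message from which neither player can deviate so as to raise her expected utility.
\end{definition}

\begin{remark}[Strict preferences]
CKNS describe the players as preferring higher and lower items, but their Definition~2 displays only the weak inequalities. Their claim about \emph{all} equilibria needs preference to be read strictly, as it is above. Otherwise constant utilities would be allowed, every sample would be an equilibrium outcome, and the claim would be false. Strictness is used only for that claim. Part~(i) of Theorem~\ref{thm:main} and the existence statement in part~(ii) are proved without it.
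\end{remark}

\section{Maximizing Representativeness}\label{sec:main}

A sample is judged by how far its CDF lies from that of the population.

\begin{definition}[The three statistics]
For a sample $z$, let
\begin{align*}
\KS(x,z)&=\max_{1\le i\le n}|F_x(x_i)-F_z(x_i)|,\\
L_1(x,z)&=\frac1n\sum_{i=1}^n|F_x(x_i)-F_z(x_i)|,\\
\CvM(x,z)&=\frac1n\sum_{i=1}^n\bigl(F_x(x_i)-F_z(x_i)\bigr)^2.
\end{align*}
\end{definition}

\begin{definition}[Optimality]
Let $D$ be one of these statistics. A mechanism is \emph{$D$-optimal} if, for every population and ranking and in every equilibrium, its outcome minimizes $D(x,\cdot)$ over all samples with probability one.
\end{definition}

\begin{example}[Quantile mechanism]
Let $n=(2m+1)k$. One player, the cutter, announces a \emph{partition}: $k$ disjoint blocks of indices, one of size $m+1$ and the others of size $2m+1$. This leaves $m$ indices unassigned. The other player, the chooser, takes one index from each block, and these indices form the sample. A message of the chooser is a rule that specifies her choices for every partition.
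\end{example}

The rules treat all indices alike, so the items may be numbered to satisfy $x_1\precsim\dots\precsim x_n$. With this numbering, the \emph{quantile sample} is
\[
y=(x_{q_1},\dots,x_{q_k}),\qquad\text{where}\quad q_j=(2m+1)j-m .
\]

\begin{theorem}[CKNS, Theorem~1]\label{thm:main}
Let $n=(2m+1)k$. The following hold for every population and ranking.
\begin{enumerate}
\item[(i)] If a sample $z$ is not equivalent to $y$, then
\[
\KS(x,z)>\KS(x,y),\quad L_1(x,z)>L_1(x,y),\quad \CvM(x,z)>\CvM(x,y).
\]
\item[(ii)] Whichever player cuts, the Quantile mechanism has a pure equilibrium with outcome $y$. In every equilibrium, pure or mixed, the outcome is equivalent to $y$ with probability one.
\end{enumerate}
Consequently, the mechanism is optimal for each of the three statistics.
\end{theorem}

To see the idea, take nine strictly ranked items, with $k=3$ and $m=1$. The table lists the gaps $n(F_x(x_i)-F_z(x_i))$, first for the quantile sample and then for a competitor.
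\[
\begin{array}{c|rrrrrrrrr}
i&1&2&3&4&5&6&7&8&9\\ \hline
(x_2,x_5,x_8)&1&-1&0&1&-1&0&1&-1&0\\
(x_1,x_5,x_9)&\mathbf{-2}&-1&0&1&-1&0&1&\mathbf{2}&0
\end{array}
\]
Whatever the sample, the entry in column $i$ is congruent to $i$ modulo 3. The quantile sample always has the one such integer that is closest to zero.

\section{Extensions}\label{sec:extensions}

\subsection{Other Distance Measures}

The proof shows that $y$ minimizes $|F_x(x_i)-F_z(x_i)|$ for each $i$ separately. It follows that the Quantile mechanism is optimal for every statistic that is a nondecreasing function of these $n$ numbers. Examples are all weighted $L^p$ distances between the CDFs and, when the items are real numbers ranked by size, the Wasserstein distance $\int_{\mathbb R}|F_x(s)-F_z(s)|\,ds$.

\subsection{Other Population Sizes}

Rounding also identifies a best sample for any $k\le n$. Take the indices $\lceil (j-\frac12)n/k\rceil$ for $j=1,\dots,k$, which are distinct because $n/k\ge1$. The number of them in $\{1,\dots,t\}$ is $\lfloor kt/n+\frac12\rfloor$, an integer nearest to $kt/n$. So this sample again minimizes every absolute gap. Uniqueness can now fail, as it does for two strictly ranked items and $k=1$. The condition $n=(2m+1)k$ ensures that $kt/n$ is never halfway between two integers.

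\section{Conclusion}\label{sec:conclusion}

A sample of size $k$ can reproduce the population's CDF only in steps of $1/k$. The Quantile mechanism leads two opposed parties to pick the nearest step at every point of the ranking. This is why one mechanism is optimal for all three statistics, and why a planner need not decide among them.

\appendix

\section*{Proof of Theorem~\ref{thm:main}}

Write $d=2m+1$, so that $n=kd$ and $q_j=jd-m$. The same formula defines $q_0=-m$ and $q_{k+1}=n+m+1$.

\subsection*{(i) The quantile sample is strictly optimal}

Fix $i$. The items weakly below $x_i$ are $x_1,\dots,x_t$ for some $t$. If $c$ of them belong to $y$, then $q_c\le t<q_{c+1}$, which says that $|t-cd|\le m$. Hence
\begin{equation}\label{eq:near}
|F_x(x_i)-F_y(x_i)|=\frac{|t-cd|}{n}\le\frac mn .
\end{equation}
The values of every sample CDF are multiples of $1/k=d/n$. So, by the triangle inequality,
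\begin{equation}\label{eq:far}
F_z(x_i)\ne F_y(x_i)
\quad\Longrightarrow\quad
|F_x(x_i)-F_z(x_i)|\ge\frac{d-m}{n}>\frac mn .
\end{equation}
Thus each absolute gap of $z$ either equals the corresponding absolute gap of $y$ or exceeds all the absolute gaps of $y$. If $z$ is not equivalent to $y$, the latter happens at least once. The maximum, the sum, and the sum of squares are then all strictly larger for $z$. \hfill$\square$

\subsection*{(ii) Every equilibrium yields the quantile sample}

Suppose that Player~I cuts. For a partition $P$, let $\ell(P)$ be the sample that takes the smallest index from each block.

\bigskip
\noindent\textbf{Step 1: The count.}
For every partition $P$ and every sample $z$ chosen from it,
\begin{equation}\label{eq:low}
F_z\le F_{\ell(P)}
\qquad\text{and}\qquad
F_y\le F_{\ell(P)} .
\end{equation}
The first inequality holds because lowering indices can only raise a CDF. For the second, let $1\le j\le k$. Any $j-1$ blocks, together with the $m$ unassigned indices, contain at most $(j-1)d+m<q_j$ indices. So $\{1,\dots,q_j\}$ meets at least $j$ blocks, and the $j$-th smallest index of $\ell(P)$ is at most $q_j$, as required.

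Let $P^*$ be the partition that cuts $\{q_1,\dots,n\}$ into intervals starting at $q_1,\dots,q_k$. Their sizes are $d,\dots,d,m+1$, and $\ell(P^*)=y$. By \eqref{eq:low}, the rule $\ell$ is a best reply to every partition, and $P^*$ is a best reply to $\ell$. So $(P^*,\ell)$ is an equilibrium with outcome $y$.

\bigskip
\noindent\textbf{Step 2: The two deviations.}
Take any equilibrium, and let $P$ and $Z$ be its random partition and outcome.

By \eqref{eq:low}, $u_{II}(Z)\le u_{II}(\ell(P))$ in every realization, strictly unless $F_Z=F_{\ell(P)}$. Player~II does not gain by deviating to $\ell$, so $F_Z=F_{\ell(P)}\ge F_y$ with probability one.

Therefore $u_I(Z)\le u_I(y)$ with probability one, strictly unless $F_Z=F_y$. By deviating to $P^*$, Player~I obtains at least $u_I(y)$, because every sample $z$ chosen from $P^*$ has $F_z\le F_{\ell(P^*)}=F_y$. Hence $\E[u_I(Z)]\ge u_I(y)$, which forces $F_Z=F_y$ with probability one.

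\bigskip
If instead Player~II cuts, reverse the ranking and renumber the items by $i\mapsto n+1-i$. This reverses the order between sample CDFs, so it exchanges the players' roles in Definition~\ref{def:utility} and preserves equivalence. It also leaves the quantile sample unchanged, since $n+1-q_j=q_{k+1-j}$. The case just proved then applies. \hfill$\square$

\end{document}
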